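\documentclass[prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\newcommand{\D}{{\cal D}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Weak gravitational fields cannot replace dark matter in galaxies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

It has been suggested that non-linear or time dependent gravitational fields
can imitate dark matter. I prove that in an isolated system whose metric is
uniformly close to flat, such fields supply on time average only a small
fraction of the total mass to any region that is observed for many light
crossing times. The proof uses the full Einstein equations and assumes no
symmetry, no slow motion and no smallness of any derivative of the metric.

\end{abstract}
\maketitle

Several recent papers\cite{GRW,GT,ARR} have pursued the idea of Cooperstock
and Tieu\cite{CT} that general relativity can reduce or remove the need for
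dark matter. In particular, Ref.~\cite{ARR} suggests that time dependent
fields left over from the history of a galaxy could do this. The general
objection to such models was raised by Garfinkle,\cite{DG} who argued
heuristically that a galaxy would either be described by the post-Newtonian
approximation or be a geon, and that no suitable geon exists. Since then,
gravitomagnetic explanations have been excluded in linearized theory in
Refs.~\cite{Ci,LHB}. In the exact theory, Costa and Nat\'ario\cite{CN} have
treated stationary fields, using lensing observations to limit the
gravitomagnetic field and the sign of the non-linear terms to show that they
do not add attraction. This leaves open the fields that are both non-linear
and time dependent. Here I prove an inequality that covers them, provided
that their amplitude is small. The proof has two parts. The first shows that
departures from Newton's law require field energy or material stress near the
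galaxy. The second shows that little of either can be kept there.

The case left open is not a marginal one. Gravitational waves of amplitude
$10^{-9}$ that vary on a scale $10^{-6}R$ and fill a region of size $R$ have
energy of order $10^{-6}R$, which is the mass of a galaxy (I set $G=c=1$).
They vary too fast for the post-Newtonian approximation. Their curvature is of
order $10^{3}/R^2$, so they are also outside the theorem of Christodoulou and
Klainerman\cite{CK} invoked in Ref.~\cite{DG}, and outside its recent
extensions,\cite{Sh,LM} which require small derivatives of the metric. The
shortwave limit\cite{Is,Bu,GW} shows that such waves act as a traceless
effective stress-energy, but it concerns limits of families of metrics and
gives no error bound for a single spacetime. The theorem of Ref.~\cite{AS}
requires exact periodicity. One does expect radiation to be too fast to be
bound by a weak field, and a virial objection of this kind to geons was made
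in Ref.~\cite{CFP}. An exact virial theorem is known for stationary
spacetimes.\cite{GB} The main step below is a localized virial inequality
that holds without stationarity.

Consider a smooth solution of Einstein's equations on $[0,T]\times{\mathbb R}^3$,
\begin{equation}
ds^2=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\end{equation}
Let $K_{ij}$ be the extrinsic curvature of the slices, and define
$\mu=e^\phi=\sqrt{\det\gamma}$ and $a^{ij}=\mu\gamma^{ij}=\delta^{ij}+h^{ij}$.
Let $\rho$, $J_i$ and $S_{ij}$ be the energy density, momentum density and
stress of the matter as seen by observers normal to the slices, and let
$S=S^i{}_i$. I make three assumptions.

(i) The matter satisfies the dominant energy condition and $S_{ij}$ is
positive semidefinite. This includes dust, collisionless matter, and fluids
with pressure between zero and the energy density.

(ii) The system is isolated. That is, for some $\sigma>1/2$ the deviation of
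the metric from the Minkowski metric and its first and second derivatives are
$O(r^{-\sigma})$, $O(r^{-\sigma-1})$ and $O(r^{-\sigma-2})$ as
$r=|x|\to\infty$, and $\rho=O(r^{-2\sigma-2})$, uniformly on $[0,T]$.
The constants in these conditions may be arbitrarily large and do not enter
the result. The ADM mass $M$ is then defined and conserved.

(iii) The field is weak in maximal slicing with harmonic spatial coordinates
(the asymptotically flat version of the gauge of Ref.~\cite{AM}):
\begin{equation}
K^i{}_i=0,\qquad \partial_jh^{ij}=0,\qquad
|N-1|+|\beta|+|\gamma-\delta|\le\epsilon\quad\hbox{everywhere}.
\label{weak}
\end{equation}

Here and below $|K|^2=K_{ij}K^{ij}$, other norms are Euclidean, and repeated
indices are summed whatever their position. The symbol $\partial$ is the
spatial gradient, a comma is a partial derivative, $\int$ is integration over
${\mathbb R}^3$ with measure $d^3x$, and $\av{\cdot}$ is the average over
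$0\le t\le T$. Choose any origin and any radius $R$, and define
\begin{equation}
\E=\frac{1}{16\pi}\Big(|K|^2+\frac14|\partial h|^2\Big),\qquad
w=\frac1{R+r},\qquad f=Rw,\qquad I(R)=\av{\int f^2(\E+S)}.
\end{equation}
It will turn out that $\E$ is the energy density of the gravitational field.
Since $f^2\ge1/4$ for $r\le R$, the quantity $I(R)$ controls the mean field
energy inside radius $R$.

There are two natural measures of apparent dark matter. The first compares
the mass found from Gauss's law with the mass of the matter,
\begin{equation}
M_{\rm dyn}=\frac1{4\pi}\oint_{r=R}D_iN\,dA^i,\qquad
M_{\rm mat}=\int_{r\le R}\rho ,
\end{equation}
where $D_i$ and $dA^i$ are the derivative operator and area element of
$\gamma$. The second uses the motion of stars. If $v_i$ are the covariant
spatial components of the four-velocity of a freely falling star, then its
exact Hamiltonian per unit mass is
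\begin{equation}
H=N\sqrt{1+\gamma^{ij}v_iv_j}-\beta^iv_i ,
\label{ham}
\end{equation}
and $dv_i/dt=-\partial_iH$. Let $\Phi(t,x)=-\int\rho(t,y)|x-y|^{-1}d^3y$ be
the Newtonian potential of the matter alone. Define the anomalous force
$F(t,x)$ as the maximum of $|\partial H-\partial\Phi|$ over all $v_i$ of norm
at most $v$. An overbar will denote the average over both $0\le t\le T$ and
the ball $r\le R$. The result is the following.

{\it There are universal constants $\epsilon_0>0$ and $C$ such that, if
(i)--(iii) hold with $\epsilon\le\epsilon_0$, then for every origin, every
$R>0$ and every $v\le1$,}
\begin{align}
I(R)&\le M\left(\sqrt{2R/T}+C\sqrt\epsilon\right)^2,\label{main}\\
\av{|M_{\rm dyn}-M_{\rm mat}|}&\le C\kappa M,\label{massbound}\\
\overline F&\le C\left(\frac{\kappa M}{R^2}+v\sqrt{\frac{\kappa M}{R^3}}\right),
\label{force}
\end{align}
{\it where $\kappa=\epsilon+R/T$. Furthermore, let $m=\av{\int\rho}$ be the
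mean total mass of the matter. For each $0<\alpha<1$ there are constants
$\epsilon_\alpha>0$ and $C_\alpha$ such that $\epsilon\le\epsilon_\alpha$ implies}
\begin{equation}
I(R)+\av{|M_{\rm dyn}-M_{\rm mat}|}\le C_\alpha\left[M(R/T)^\alpha+\epsilon m\right].
\label{refined}
\end{equation}
Note that absolute values are taken before averaging, so these bounds do not
rely on cancellation between different times. In the proof, $C$ and the
constants implied by $O(\cdot)$ are universal and may change from line to line.

The first part of the proof starts from the standard $3+1$ form of Einstein's
equations.\cite{Go} With ${\cal R}_{ij}$ the Ricci tensor of $\gamma$ and with
$K^i{}_i=0$, these are
\begin{gather}
{\cal R}=|K|^2+16\pi\rho,\qquad D_iK^i{}_j=8\pi J_j,\qquad
(\partial_t-{\cal L}_\beta)\gamma_{ij}=-2NK_{ij},\label{adm1}\\
(\partial_t-{\cal L}_\beta)K^i{}_j=-D^iD_jN+N{\cal R}^i{}_j
+4\pi N\left[(S-\rho)\delta^i_j-2S^i{}_j\right].\label{adm2}
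\end{gather}
In particular $(\partial_t-{\cal L}_\beta)\mu=0$, with $\mu$ treated as a
density, and
\begin{equation}
\partial_th^{ij}=2N\mu K^{ij}+\partial_k(\beta^ka^{ij})
-a^{kj}\beta^i{}_{,k}-a^{ik}\beta^j{}_{,k}.
\label{hdot}
\end{equation}
Any symmetric trace-free tensor $Y_{ij}$ satisfies
\begin{equation}
\mu D_kY^k{}_j=\partial_k(a^{kl}Y_{lj})+\tfrac12Y_{kl}h^{kl}{}_{,j}.
\label{div}
\end{equation}
Each coordinate $x^i$ is a harmonic function. Its Hessian $-\Gamma^i_{kl}$ is
therefore trace-free and, by commuting derivatives, has divergence
${\cal R}^i{}_j$. Equation (\ref{div}) then gives
\begin{equation}
\mu{\cal R}^i{}_j=-\partial_k(a^{kl}\Gamma^i_{lj})-q^i{}_j,\qquad
q^i{}_j=\tfrac12\Gamma^i_{kl}h^{kl}{}_{,j}.
\label{ricci}
\end{equation}
Let $\D=\partial_ia^{ij}\partial_j$, which by the gauge condition also equals
$a^{ij}\partial_i\partial_j$. The traces of equations (\ref{adm2}) and
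(\ref{ricci}) and the divergence of equation (\ref{hdot}), combined with the
constraints, are
\begin{align}
\D N&=N\mu\left[|K|^2+4\pi(\rho+S)\right],\label{lapse}\\
\D\phi&=-\mu\left(|K|^2+16\pi\rho\right)-q^k{}_k,\label{phi}\\
\D\beta^i&=2\mu K^{ij}N_{,j}+2N\mu\left(8\pi J^i-\Gamma^i_{jk}K^{jk}\right).
\label{shift}
\end{align}

Write $u=(N-1,\phi,\beta^i)$. These variables carry little energy, even though
no bound on their derivatives has been assumed. Indeed $|u|\le C\epsilon$,
while equations (\ref{lapse})--(\ref{shift}) and the energy condition give
$|\D u|\le C(\E+\rho+|\partial u|^2)$. For $0\le b<1$, integration by parts gives
\[
\int w^ba^{ij}u_{,i}\cdot u_{,j}=\frac12\int|u|^2\,\D w^b-\int w^b\,u\cdot\D u .
\]
The surface terms here, and in all later integrations by parts of quadratic
expressions, are $O(r^{1-2\sigma})$ and so vanish at infinity. There are none
at the origin, since $w$ is Lipschitz with locally integrable second
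derivatives. With $\hat x=x/r$, and using $1/r\ge w$,
\[
\D w^b=a^{ij}\left[b(b+1)w^{b+2}\hat x^i\hat x^j
-\frac{bw^{b+1}}{r}(\delta^{ij}-\hat x^i\hat x^j)\right]
\le bw^{b+2}(b-1+C\epsilon).
\]
This is nonpositive if $C\epsilon\le1-b$. Absorbing the term
$C\epsilon\int w^b|\partial u|^2$ on the left hand side, one then finds
\begin{equation}
\int w^b|\partial u|^2\le C\epsilon\int w^b(\E+\rho).
\label{ell}
\end{equation}
I will also need the Hardy inequality
\begin{equation}
\int w^{b+2}|h|^2\le\frac4{(1-b)^2}\int w^b|\partial h|^2,
\label{hardy}
\end{equation}
which holds equally for $\beta$. It follows by multiplying
$\partial_i(x^iw^{b+2})\ge(1-b)w^{b+2}$ by $|h|^2$, integrating by parts, and
using $rw\le1$ and the Schwarz inequality. Except in the proof of
(\ref{refined}), only $b=0$ will be used.

The error terms will be measured by the density
\begin{equation}
Z=\epsilon(\E+\rho)+|\partial u|^2+|\partial u|\sqrt\E .
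\end{equation}
Since $\gamma=\mu a^{-1}$ and $\mu=\det a$, one has
$\gamma_{ij,k}=\delta_{ij}\phi_{,k}-h^{ij}{}_{,k}+O(\epsilon|\partial h|)$.
It follows that
$\Gamma^i_{kl}=\frac12(h^{kl}{}_{,i}-h^{il}{}_{,k}-h^{ik}{}_{,l})
+O(\epsilon\sqrt\E+|\partial u|)$, and so
\begin{equation}
q^i{}_j=\tfrac14h^{kl}{}_{,i}h^{kl}{}_{,j}-\tfrac12n_{ij}+O(Z),\qquad
n_{ij}=h^{il}{}_{,k}h^{kl}{}_{,j}.
\label{q}
\end{equation}
The term $n_{ij}$ is neither small nor of one sign. However, the gauge
condition implies the exact identities
\begin{equation}
n_{ii}=\partial_k(h^{il}h^{kl}{}_{,i}),\qquad
\partial_in_{ij}=h^{il}{}_{,k}h^{kl}{}_{,ij}=\tfrac12\partial_jn_{ii},
\label{null}
\end{equation}
and these will remove it from every integral.

At large $r$ the ADM integrand is
$\gamma_{ij,j}-\gamma_{jj,i}=\phi_{,i}-2\phi_{,i}+O(r^{-2\sigma-1})$, so that
$16\pi M=-\int\D\phi$. Equations (\ref{phi}), (\ref{q}) and (\ref{null}) then
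give $M=\int(\E+\rho)+O(\int Z)$. By (\ref{ell}) and the Schwarz inequality,
$\int Z\le C\sqrt\epsilon\int(\E+\rho)$. Therefore, at every time,
\begin{equation}
\int(\E+\rho)=\left[1+O(\sqrt\epsilon)\right]M,\qquad
\int|\partial u|^2\le C\epsilon M.
\label{energy}
\end{equation}
This justifies calling $\E$ the field energy density.

We can now compare with Newtonian gravity. By equation (\ref{lapse}), the
quantity $\zeta=\D N-4\pi\rho$ satisfies $|\zeta|\le C(\E+S+\epsilon\rho)$.
Its integral over $r\le R$ is $4\pi(M_{\rm dyn}-M_{\rm mat})$, and so
\begin{equation}
\av{|M_{\rm dyn}-M_{\rm mat}|}\le C\left[I(R)+\epsilon m\right].
\label{red1}
\end{equation}
For the force, let $\nabla^2$ be the flat Laplacian. Then
$\nabla^2(N-\Phi)=\zeta-\partial_i(h^{ij}N_{,j})$, and hence
\begin{equation}
\partial(N-\Phi)=\partial\nabla^{-2}\zeta-G,\qquad
G=\partial\nabla^{-2}\partial_i(h^{ij}N_{,j}),
\label{split}
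\end{equation}
because both sides are square integrable gradients with the same divergence.
Since $\int_{|x|\le R}|x-y|^{-2}d^3x\le CRf(y)^2$, the first term obeys
\begin{equation}
\int_{r\le R}|\partial\nabla^{-2}\zeta|\le CR\int f^2|\zeta|.
\label{first}
\end{equation}

To bound $G$, I use the truncation method of Ref.~\cite{Be}. By
(\ref{lapse}) and (\ref{energy}), $\D N\ge0$ and $\int\D N\le CM$. The maximum
principle shows that $\nu=1-N\ge0$. For $s>0$, multiplying $\D N$ by
$\min(\nu,s)$ and integrating gives $\int_{\nu<s}|\partial N|^2\le CMs$.
The Sobolev inequality $\|\psi\|_6\le C\|\partial\psi\|_2$, applied to
$\psi=\min(\nu,s)$, then shows that the set $\nu\ge s$ has volume at most
$C(M/s)^3$. Thus for every $\lambda>0$, choosing $s=\sqrt{M\lambda}$,
\[
{\rm vol}\{|\partial N|>\lambda\}\le CMs/\lambda^2+C(M/s)^3\le C(M/\lambda)^{3/2}.
\]
The operators $\partial_i\partial_j\nabla^{-2}$ are bounded on $L^p$ for
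$1<p<\infty$, and hence by interpolation on weak $L^{3/2}$.\cite{SW}
Since $|h|\le C\epsilon$, it follows that
${\rm vol}\{|G|>\lambda\}\le C(\epsilon M/\lambda)^{3/2}$. Therefore
\begin{equation}
\int_{r\le R}|G|\le C\int_0^\infty\min\left[R^3,(\epsilon M/\lambda)^{3/2}\right]d\lambda
\le C\epsilon MR.
\label{second}
\end{equation}
Finally, equation (\ref{ham}) gives
$|\partial H-\partial N|\le Cv(|\partial u|+\sqrt\E)$. Averaging this with the
Schwarz inequality, and using (\ref{energy}) and
(\ref{split})--(\ref{second}), yields
\begin{equation}
\overline F\le C\left(\frac{I(R)+\epsilon M}{R^2}
+v\sqrt{\frac{I(R)+\epsilon M}{R^3}}\right).
\label{red2}
\end{equation}
Since $m\le CM$, the bounds (\ref{massbound}) and (\ref{force}) will follow
from (\ref{red1}) and (\ref{red2}) once (\ref{main}) is established.

What remains is the possibility that $I(R)$ is comparable to $M$, as it would
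be for a geon. The second part of the proof excludes this. I adapt the method
of Morawetz,\cite{Mo} with the vector field $x/(R+r)$ used for the scalar wave
equation in Refs.~\cite{St,MS}. Applied directly to the wave equation for
$h^{ij}$, that method produces terms cubic in $\partial h$, over which
(\ref{weak}) gives no control. I avoid them by first writing the field
equations as an exact conservation law, in the manner of a pseudotensor, whose
flux is only quadratic in first derivatives.

Let $P^i{}_j=\mu K^i{}_j$. By (\ref{adm1}) and (\ref{div}),
\begin{equation}
p_j\equiv\partial_iP^i{}_j=8\pi\mu J_j-\tfrac12K_{kl}h^{kl}{}_{,j}.
\label{p}
\end{equation}
Now multiply equation (\ref{adm2}) by $\mu$ and use (\ref{ricci}) together with
\begin{align*}
{\cal L}_\beta P^i{}_j&=\partial_k(\beta^kP^i{}_j-\beta^iP^k{}_j)
+\beta^ip_j+P^i{}_k\beta^k{}_{,j},\\
\mu D^iD_jN&=\partial_j(a^{ik}N_{,k})-a^{ik}N_{,k}\phi_{,j}
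+a^{kl}\Gamma^i_{lj}N_{,k},\\
a^{kl}\Gamma^i_{lj}&=A^{ki}{}_j-\tfrac12h^{ki}{}_{,j}+\tfrac12a^{ki}\phi_{,j},
\qquad
A^{ki}{}_j=\tfrac12\mu\gamma^{kl}\gamma^{in}(\gamma_{nj,l}-\gamma_{lj,n}).
\end{align*}
The two terms containing $a^{kl}\Gamma^i_{lj}$ combine into
$-\partial_k(Na^{kl}\Gamma^i_{lj})$. Expanding this with the last identity and
the gauge condition, one obtains
\begin{equation}
\partial_tP^i{}_j=\partial_k\Omega^{ki}{}_j-\partial_j\Pi^i+Q^i{}_j,
\label{Pdot}
\end{equation}
where
\begin{align*}
\Omega^{ki}{}_j&=\beta^kP^i{}_j-\beta^iP^k{}_j-NA^{ki}{}_j,\qquad\qquad
\Pi^i=a^{ik}\left(N_{,k}+\tfrac12N\phi_{,k}\right),\\
Q^i{}_j&=-Nq^i{}_j+4\pi N\mu\left[(S-\rho)\delta^i_j-2S^i{}_j\right]
+\beta^ip_j+P^i{}_k\beta^k{}_{,j}\\
&\quad+\tfrac12\left[a^{ik}N_{,k}\phi_{,j}+N_{,k}h^{ik}{}_{,j}
+\phi_{,k}(Na^{ik})_{,j}\right].
\end{align*}
Because $\Omega^{ki}{}_j$ is antisymmetric in $k$ and $i$, the divergence of
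(\ref{Pdot}) is
\begin{equation}
\partial_tp_j+\partial_i\tau^i{}_j=0,\qquad
\tau^i{}_j=\delta^i_j\,\partial_k\Pi^k-Q^i{}_j .
\label{cons}
\end{equation}
The second derivatives in $\tau^i{}_j$ are eliminated by (\ref{lapse}) and
(\ref{phi}), which give
\[
\partial_k\Pi^k=\tfrac12N\left(\mu|K|^2-q^k{}_k\right)+4\pi N\mu(S-\rho)
+\tfrac12a^{kl}N_{,k}\phi_{,l}.
\]
The terms in $S-\rho$ cancel in $\tau^i{}_j$. Setting
$\Lambda=|K|^2-\frac14|\partial h|^2$ and using (\ref{q}), we are left with
\begin{equation}
\tau^i{}_j=8\pi S_{ij}+\tfrac14h^{kl}{}_{,i}h^{kl}{}_{,j}+\tfrac12\Lambda\delta_{ij}
-\tfrac12\left(n_{ij}-\tfrac12n_{kk}\delta_{ij}\right)+O(Z).
\label{tau}
\end{equation}

Take $X^j=wx^j$. The matrix $X^j{}_{,i}$ is symmetric, with eigenvalues $w$,
$w$ and $Rw^2$, of which the last is the smallest. Multiply (\ref{cons}) by
$X^j$ and integrate. The first two terms of (\ref{tau}) are positive
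semidefinite, and the fourth is divergence free by (\ref{null}). Therefore
\begin{equation}
\frac d{dt}\int X^jp_j\ge\int\left[Rw^2\left(8\pi S+\tfrac14|\partial h|^2\right)
+\left(w+\tfrac12Rw^2\right)\Lambda\right]-C\int wZ.
\label{vir1}
\end{equation}
This relation and the next are needed only in time integrated form. In that
form they are obtained by integrating over a large ball and a time interval
and then letting the radius of the ball tend to infinity.

The term $w\Lambda$ has no sign, and is removed by a second identity that
expresses equipartition between $K$ and $\partial h$. Define
$\tilde\E=\E+w^2|h|^2/32\pi$, and let $\tilde Z$ and $\tilde I$ be $Z$ and $I$
with $\E$ replaced by $\tilde\E$. I claim that
\begin{equation}
\frac d{dt}\int wP^i{}_jh^{ij}=\int\left(2w\Lambda+\tfrac14|h|^2\nabla^2w\right)
+O\left(\int w\tilde Z\right).
\label{vir2}
\end{equation}
When the time derivative falls on $h^{ij}$, equation (\ref{hdot}) gives
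$2w|K|^2+O(wZ)$. When it falls on $P^i{}_j$, there are the three terms of
(\ref{Pdot}). The term $wh^{ij}Q^i{}_j$ is $O(wZ)$ because $|h|\le C\epsilon$.
The term in $\Pi^i$ becomes $w_{,j}h^{ij}\Pi^i=O(w\tilde Z)$ after integration
by parts, because $h^{ij}$ is divergence free and $|\partial w|=w^2$. For the
remaining term, note that $|\partial(wh)|\le Cw\tilde\E^{1/2}$ and
\[
\Omega^{ki}{}_j=\tfrac12\left(h^{ij}{}_{,k}-h^{kj}{}_{,i}\right)
+O\left(\epsilon\sqrt\E+|\partial u|\right).
\]
Also $\int(wh^{ij})_{,k}h^{kj}{}_{,i}=0$ by the gauge condition. So up to
$O(\int w\tilde Z)$ this term is
\[
-\frac12\int(wh^{ij})_{,k}h^{ij}{}_{,k}
=-\frac12\int w|\partial h|^2+\frac14\int|h|^2\nabla^2w,
\]
which proves (\ref{vir2}).

Now define
\begin{equation}
V=\int w\left(x^jp_j-\tfrac12P^i{}_jh^{ij}\right).
\end{equation}
Subtracting half of (\ref{vir2}) from (\ref{vir1}), and using
$-\nabla^2w=2Rw^3/r\ge2Rw^4$, gives
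\begin{equation}
\frac{dV}{dt}\ge8\pi R\int w^2(\tilde\E+S)-C\int w\tilde Z.
\label{mono}
\end{equation}
Thus field energy near the origin makes $V$ grow. But $V$ cannot grow far.
By (\ref{p}), (\ref{hardy}) and (\ref{energy}),
\[
V=\int rw\left[8\pi\hat x^jJ_j
-\tfrac12K_{ij}\left(\partial_rh^{ij}+h^{ij}/r\right)\right]+O(\epsilon M).
\]
The integrand is at most
$(1+C\epsilon)(8\pi\rho+\frac12|K|^2+\frac18|\partial_rh+h/r|^2)$ in absolute
value. Moreover $|\partial_rh+h/r|^2=|\partial_rh|^2+r^{-2}\partial_r(r|h|^2)$,
and the last term integrates to zero. Hence (\ref{energy}) gives
$|V|\le8\pi(1+C\sqrt\epsilon)M$, and the time average of (\ref{mono}) is
\begin{equation}
\tilde I(R)\le2(1+C\sqrt\epsilon)\frac{MR}T+C\av{\int f\tilde Z}.
\label{master}
\end{equation}
By (\ref{hardy}), (\ref{energy}) and the Schwarz inequality, the last term is
at most $C\epsilon M+C(\epsilon M\tilde I)^{1/2}$. Solving the resulting
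quadratic inequality for $\tilde I^{1/2}$ gives
\[
\tilde I(R)^{1/2}\le\left[2(1+C\sqrt\epsilon)MR/T\right]^{1/2}+C\sqrt{\epsilon M}.
\]
Since $I\le\tilde I$, this proves (\ref{main}) for $R\le2T$. For $R>2T$ it is
immediate, because $S\le3\rho$ and (\ref{energy}) give $I\le4M$. This
completes the proof of (\ref{main})--(\ref{force}).

To prove (\ref{refined}), apply (\ref{master}) at all radii $L\ge R$ at once.
Let $f_L=L/(L+r)$ and $b=(1+\alpha)/2$, and define
\[
B=\sup_{L\ge R}\,(R/L)^\alpha\tilde I(L),\qquad E_L=\av{\int f_L^b\,\E}.
\]
Equations (\ref{hardy}) and (\ref{energy}) give $\tilde I(L)\le CM$, so $B$ is
finite. Dividing space into the ball $r\le L$ and the shells
$2^{n-1}L<r\le2^nL$, and using $b>\alpha$, gives
\[
E_L\le C\sum_{n\ge0}2^{-nb}\tilde I(2^nL)\le C_\alpha B\,(L/R)^\alpha .
\]
Since $f_L\le f_L^b$, the weighted forms of (\ref{ell}) and (\ref{hardy}) bound
the last term of (\ref{master}), taken at radius $L$, by
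$C_\alpha(\sqrt\epsilon\,E_L+\sqrt{\epsilon mE_L}+\epsilon m)$. For $L\le T$
use this bound together with $(R/L)^\alpha L/T\le(R/T)^\alpha$. For $L>T$ use
$\tilde I(L)\le CM$. Taking the supremum over $L$ gives
\[
B\le CM(R/T)^\alpha+C_\alpha\left(\sqrt\epsilon\,B+\sqrt{\epsilon mB}+\epsilon m\right).
\]
For $\epsilon$ small enough, depending on $\alpha$, it follows that
$B\le C_\alpha[M(R/T)^\alpha+\epsilon m]$. Since $I(R)\le B$, this and
(\ref{red1}) prove (\ref{refined}).

These bounds turn the geon argument of Ref.~\cite{DG} into a limit on
lifetimes. Suppose that field energy of at least $\theta M>0$ stays inside
radius $R$ for a time $T$. If $C\sqrt\epsilon\le\sqrt\theta/4$, with $C$ the
constant in (\ref{main}), then
\begin{equation}
T\le32R/\theta ,
\end{equation}
whatever the frequency of the waves and whether or not matter is present.
A weak field geon of galactic size would thus last no more than millions of
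years. For a vacuum solution that satisfies the assumptions for all $T$,
equation (\ref{refined}) shows further that the mean field energy in any ball
decays at least as fast as $T^{-\alpha}$. I do not expect either term in
(\ref{main}) to admit improvement, although the following two checks are not
proofs. A narrow pulse of energy $M$ that passes through the origin at the
speed of light contributes $M\int f^2dt=2MR$, which matches the coefficient 2.
And a Newtonian equilibrium has $\int S$ of order $\epsilon M$ by the ordinary
virial theorem.

For a galaxy, take $R=30$ kpc, $T=10^{10}$ years and $\epsilon\sim10^{-5}$, so
that $\kappa\sim10^{-5}$. Replacing dark matter requires an anomalous force
comparable to $v^2/R$ over a sizable part of the ball, where $v$ is the
rotation speed. By (\ref{force}) this is possible only if
$\kappa M\gtrsim Rv^2$. The total mass, including all incoming and outgoing
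radiation, would then have to exceed the mass that it is meant to explain by a
factor of order $1/\kappa$. Nor can frame dragging produce the rotation by
changing the relation between momentum and velocity. Equation (\ref{ham}) gives
$dx^i/dt=v_i-\beta^i+O(\epsilon v+v^3)$, while (\ref{hardy}) and (\ref{energy})
give $\overline{|\beta|}\le C\sqrt{\epsilon M/R}$, which leads to the same
requirement on $M$.

The result has limitations. I have not computed $C$ or $\epsilon_0$, so the
figures just quoted are orders of magnitude. The existence of the coordinates
in (\ref{weak}) throughout $[0,T]$ is part of the hypothesis. Solutions that
are given only locally or are not asymptotically flat, such as those of
Ref.~\cite{ARR}, are constrained only insofar as they form part of an isolated
weak field system. Finally, compact objects must be represented by a smooth
distribution of matter, as they are in the models under discussion. Some such
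restriction is to be expected, since a swarm of small black holes is a vacuum
spacetime that would behave as ordinary dark matter.

In conclusion, an isolated galaxy with a weak gravitational field cannot keep
its missing mass in that field, however the field depends on time.

\section{Acknowledgements}

The question treated here, and the division of the problem into a Newtonian
part and a geon part, are due to Ref.~\cite{DG}.

\end{document}
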